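\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{defs}[thm]{Definitions and notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\sO}{\mathscr O}
\newcommand{\sS}{\mathscr S}
\newcommand{\sN}{\mathscr N}
\newcommand{\sK}{\mathscr K}
\newcommand{\sG}{\mathscr G}
\newcommand{\sE}{\mathscr E}
\newcommand{\sM}{\mathscr M}
\newcommand{\Xb}{\overline X}
\DeclareMathOperator{\dv}{div}
\newcommand{\case}[1]{\smallskip\noindent{\sc #1.}\ }

\begin{document}

\title[One-forms in positive characteristic]{One-forms and smooth families of varieties of general type in positive characteristic}
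\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the complex numbers, every one-form on a variety of general type has a zero, and every smooth family of minimal surfaces of general type over the projective line is isotrivial. We show that both statements fail in every positive characteristic. In fact, every smooth projective variety is the base of a smooth family of maximal variation whose total space is minimal and of general type. We also prove that the statement about one-forms remains true for surfaces, so that it fails exactly in dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

A one-form without zeros puts strong restrictions on a complex projective manifold. Carrell showed that a surface with such a form is not of general type \cite{Car74}. The same was proved for manifolds with ample canonical bundle by Zhang \cite{Zha97} and for threefolds by Luo and Zhang \cite{LZ05}. Hacon and Kov\'acs treated minimal varieties and varieties with simple Albanese variety \cite{HK05}. The conjecture formulated in the last two papers asserts that over $\mathbb C$ the answer to the following question is yes, and it was proved by Popa and Schnell \cite{PS14}.

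\begin{question}\label{Q1}
Let $X$ be a smooth projective variety of general type. Does every $\theta\in H^0(X,\Omega_X)$ have a zero?
\end{question}

A smooth morphism onto an abelian variety produces one-forms without zeros. So \ref{Q1} is tied to a second question, which goes back to Shafarevich for families of curves and to Viehweg in general.

\begin{question}\label{Q2}
Let $X\to B$ be a smooth family of minimal varieties of general type over a smooth projective variety. If the family has maximal variation, is $B$ of general type?
\end{question}

Over $\mathbb C$ the answer is again yes. When $B$ is a curve this is due to Parshin and Arakelov for families of curves, to Migliorini for families of surfaces \cite{Mig95}, and to Kov\'acs for fibres of any dimension \cite{Kov96}; see also \cite{VZ01}. For arbitrary $B$ it is a theorem of Popa and Schnell \cite{PS17}, which builds on work of Viehweg--Zuo and Campana--P\u aun.

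Both questions make sense over any algebraically closed field. The proofs in higher dimension use vanishing theorems or Hodge theory, and these are not available in characteristic $p$. Nevertheless, Szpiro proved that a smooth family of curves of genus at least two over $\PP^1$ or over an elliptic curve is isotrivial in every characteristic \cite{Szp79}. One might therefore hope that only the proofs break down.

For fibres with trivial canonical bundle it is known that more goes wrong. Moret-Bailly found non-isotrivial smooth families of abelian surfaces over $\PP^1$ \cite{MB81}, and there are related families of K3 surfaces and of abelian varieties of higher dimension \cite{Sch04}, \cite{RS22}. Recently Baudin, Patakfalvi and Zhang showed that such families require Witt-supersingular fibres \cite{BPZ26}; their Remark~1.3 describes the present state of the subject. These examples do not decide \ref{Q1} or \ref{Q2}. One can pass to fibres of general type by taking very ample divisors or branched covers, but over a complete base this introduces singular fibres.

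In this article we answer both questions in every positive characteristic. Throughout, $k$ is an algebraically closed field of characteristic $p>0$. The main step is to show that Szpiro's theorem does not extend from curves to surfaces.

\begin{thm}[see Theorem~\ref{seed}]\label{M1}
There is a smooth projective morphism $X\to\PP^1_k$ whose fibres are minimal surfaces of general type and whose relative canonical bundle is globally generated and big.
\end{thm}

Such a family is not birationally isotrivial. Combining it with Moret-Bailly's construction, we find that there is no restriction at all on the base in \ref{Q2}.

\begin{thm}[see Theorem~\ref{anybase}]\label{M2}
Let $B$ be any smooth projective variety over $k$ of positive dimension. There is a smooth projective family $X\to B$ of minimal varieties of general type which has maximal variation, and whose total space is minimal and of general type. If $B$ is a curve, the fibres may be taken to be surfaces.
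\end{thm}

In particular, every abelian variety is the image of a variety of general type under a smooth morphism. By a different method we show that surfaces still behave as in characteristic zero. This determines the dimensions in which \ref{Q1} has a positive answer.

\begin{thm}[see Theorem~\ref{positive} and Corollary~\ref{forms}]\label{M3}
If $n\le 2$, then every one-form on a smooth projective $n$-fold of general type over $k$ has a zero. If $n\geq 3$, then there is a smooth projective minimal $n$-fold of general type over $k$ with a one-form that has no zeros.
\end{thm}

The three-dimensional example is minimal and its Albanese variety is an elliptic curve. So it contradicts the characteristic $p$ analogues of both main theorems of \cite{HK05}.

\begin{rem}
The canonical bundles of our examples are globally generated and big, but they are not ample. We do not decide \ref{Q1} or \ref{Q2} for canonically polarized varieties in characteristic $p$.
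\end{rem}

\begin{defs}
Varieties are integral, and the fibres of a \emph{family} are connected. A smooth projective variety $X$ is \emph{minimal} if $\omega_X$ is nef, and of \emph{general type} if $\omega_X$ is big. The absolute Frobenius morphism is denoted by $F$. We usually omit pull-backs of divisor classes from the notation.

We use maximal variation in the following strong sense. A smooth projective family $X\to B$ has \emph{maximal variation} if for every non-constant morphism $C\to B$ from a smooth projective curve, the family $X_C=X\times_BC$ is not birational over $C$ to a product.
\end{defs}

\section{Smooth families over the projective line}

This section is devoted to the following more precise form of Theorem~\ref{M1}.

\begin{thm}\label{seed}
There is a smooth projective threefold $X$ and a smooth morphism $f:X\to\PP^1$ such that
\begin{enumerate}
\item the fibres of $f$ are unirational minimal surfaces of general type, and
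\item $\omega_{X/\PP^1}\otimes f^*\sO_{\PP^1}(-1)$ is globally generated and big.
\end{enumerate}
\end{thm}

The fibres will be birational to purely inseparable covers of the plane, the general one being the cover defined by the one-form
$$
\frac{dx}{P(x)^2}+\frac{dy}{Q(y)^2}.
$$
Here $P$ and $Q$ are additive polynomials whose roots move with the parameter. The natural models of these covers have singular points over $P=Q=0$, and for some values of the parameter these points collide. We will arrange that the roots are defined over the base, and that the roots of $P$ never collide at the same time as those of $Q$. The collisions can then be resolved by the following lemma. It is the simultaneous resolution of Atiyah and Brieskorn for singularities of type $A$ \cite{Ati58}, \cite{Bri66}.

\begin{lem}\label{simres}
Let $S$ be a smooth affine curve, let $r_1,\dots,r_N\in\sO(S)$ be functions, not necessarily distinct, and put $\ell_i=z-r_i$. Let
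$$
M=\{uv=\ell_1\cdots\ell_N\}\subset\bA^3_S,
$$
and let $\widetilde M\to M$ be the blow-up of the product of the ideals $I_n=(u,\ell_1\cdots\ell_n)$ for $1\le n\le N$. Then $\widetilde M$ is smooth over $S$, and a generator of $\omega_{M/S}$ pulls back to a generator of $\omega_{\widetilde M/S}$.
\end{lem}

\begin{proof}
The sheaf $\omega_{M/S}$ is generated by $\frac{du}{u}\wedge dz$. If $N=1$, then $M\simeq\bA^2_S$ and $I_1=(u)$, so there is nothing to prove. In general, blow up $I_1$ first. There are two charts.

In the chart $\ell_1=uv_1$ we have $z=r_1+uv_1$ and $v=v_1\ell_2\cdots\ell_N$. This chart is $\bA^2_S$ with coordinates $u,v_1$. Every $I_n$ becomes $(u)$, and the generator becomes $du\wedge dv_1$.

In the chart $u=u'\ell_1$ the equation is $u'v=\ell_2\cdots\ell_N$. The ideal $I_n$ becomes $\ell_1\cdot(u',\ell_2\cdots\ell_n)$, and the generator becomes $\frac{du'}{u'}\wedge dz$. We conclude by induction on $N$.
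\end{proof}

\begin{notation}\label{additive}
Let $V\subset H^0(\PP^1,\sO(1))$ be the $\mathbb F_p$-span of a basis. Since $V$ is an additive group of order $p^2$, the polynomial with root set $V$ is additive:
$$
R(z):=\prod_{\rho\in V}(z-\rho)=z^{p^2}+\alpha z^p+\gamma z .
$$
Here $\alpha$ and $\gamma$ are binary forms of degrees $p^2-p$ and $p^2-1$. Up to sign, $\gamma$ is the product of the non-zero elements of $V$, so $\gamma\neq0$. Let $V'$ be the image of $V$ under a general linear change of coordinates, and let $\beta,\delta$ be the corresponding forms. Then
\begin{equation}\label{coprime}
\gamma\text{ and }\delta\text{ have no common zero on }\PP^1 .
\end{equation}
Put $h(x)=x^p+\alpha x$ and $g(y)=y^p+\beta y$, so that $R(z)=h(z^p)+\gamma z$. Finally, put
$$
P(x)=h(x)^p+\gamma^px=\prod_{\rho\in V}(x-\rho^p),\qquad
Q(y)=g(y)^p+\delta^py=\prod_{\sigma\in V'}(y-\sigma^p).
$$
\end{notation}

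We now write down a singular model of the family. It is a hypersurface in a $\PP^1$-bundle whose equation is linear in the $p$-th powers of the fibre coordinates, like the Frobenius-twisted incidence varieties of \cite{LR97}.

\begin{constr}\label{model}
Let $H$ be the class of $\sO_{\PP^1}(1)$. Let
$$
Y=\operatorname{Proj}_{\PP^1}\operatorname{Sym}\big(\sO\oplus\sO\oplus\sO(p)\big),
$$
with tautological class $L$ and fibre coordinates $x,y\in H^0(Y,L)$ and $w\in H^0(Y,L-pH)$. The class $L$ is globally generated and big, and
\begin{equation}\label{KY}
K_{Y/\PP^1}\sim-3L+pH .
\end{equation}
We homogenize the polynomials of \ref{additive} to sections
$$
h=x^p+\alpha xw^{p-1},\quad g=y^p+\beta yw^{p-1}\ \text{ of }pL,\qquad
\Gamma=\gamma w^p,\quad\Delta=\delta w^p\ \text{ of }pL-H .
$$
These four sections have no common zero. Where $w\ne0$ this follows from \eqref{coprime}, and where $w=0$ we have $h=x^p$ and $g=y^p$.

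Let
$$
\sS\subset\sO_Y\oplus\sO_Y(-H)\oplus\sO_Y(-H)\oplus\sO_Y(-2H)\oplus\sO_Y(-H)
$$
be the sheaf of solutions $(a_0,a_1,a_2,a_3,\lambda)$ of the linear system
\begin{align}
\Delta a_0-ga_2&=\lambda h,\label{E1}\\
\Delta a_1-ga_3&=\lambda\Gamma,\label{E2}\\
\Gamma a_0-ha_1&=\lambda g,\label{E3}\\
\Gamma a_2-ha_3&=\lambda\Delta.\label{E4}
\end{align}
Everything we do is unchanged by the \emph{symmetry} that exchanges $(x,V,a_1)$ with $(y,V',a_2)$, and hence $(h,\Gamma,P)$ with $(g,\Delta,Q)$.

The first two equations imply that $\Delta(\Gamma a_0-ha_1)=g(\Gamma a_2-ha_3)$. Where $g\neq0$, the first three equations therefore imply the fourth, and they determine $a_2,a_3,\lambda$ from $(a_0,a_1)$. Where $\Delta\ne0$, the other three equations imply \eqref{E3}, and they determine $a_0,a_1,\lambda$ from $(a_2,a_3)$. Together with the symmetry this shows that $\sS$ is a subbundle of rank two. In particular $\sS^\vee$ is globally generated.

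Let $Z\to Y$ be the bundle of lines in $\sS$, and let $\xi$ be the class of the dual of the tautological line bundle. It is globally generated. We view $a_0,a_1,a_2,a_3$ as sections of $\xi$, $\xi-H$, $\xi-H$, $\xi-2H$, respectively. Near a point where $w=0$, one of $g,h$ is a unit, so \eqref{E2} or \eqref{E4} shows that $w^p$ divides $a_3$. Hence
$$
\Phi=wa_0^p+xa_1^p+ya_2^p+xy\,\frac{a_3^p}{w}
$$
is a regular section of $p\xi+L-pH$, and its last term is divisible by $w^2$. Let $\Xb\subset Z$ be the zero scheme of $\Phi$.
\end{constr}

\begin{prop}\label{local}
The morphism $\Xb\to\PP^1$ is flat, and it is smooth outside finitely many points of each fibre. Up to the symmetry, every point where it is not smooth lies in an open set $U$ of the following form.

Let $S\subset\PP^1$ be an affine open set on which $H$ is trivial and $\delta$ is a unit. On $\bA^3_S$, with coordinates $x,y,z$, put
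$$
u=x-z^p,\qquad t=\gamma z+h(x),\qquad\eta=\delta^pQ(y)-\gamma^pt^p .
$$
Then $U=\{u\eta=t^{2p}\}\subset\bA^3_S$, and the map $U\to Y$ is given by $(x:y:1)$. Furthermore, there is a function $v$ such that $(u,v,z)$ defines an \'etale morphism
\begin{equation}\label{etale}
U\longrightarrow\{uv=R(z)^{2p}\}\subset\bA^3_S .
\end{equation}
\end{prop}

\begin{proof}
All differentials are taken relative to $\PP^1$, after trivializing the line bundles involved. Note that $p$-th powers have zero differential.

\case{Case I: $w=0$}
By symmetry we may assume that $y\ne0$, and we set $y=1$. Then $g\ne0$ at the point, so $a_0$ and $a_1$ do not both vanish there. Since the last term of $\Phi$ is divisible by $w^2$, we have
$$
d\Phi=a_0^p\,dw+a_1^p\,dx\neq0
$$
at the point. So $\Xb\to\PP^1$ is smooth along $w=0$.

\case{Case II: $w\neq0$}
By \eqref{coprime} and symmetry we may work over an open set $S$ as in the statement. Set $w=1$. Then $(a_2:a_3)$ is a coordinate on the fibres of $Z\to Y$. Raising \eqref{E1} and \eqref{E2} to the $p$-th power gives
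$$
\delta^p\Phi=Q(y)\,(a_2^p+xa_3^p)+\lambda^pP(x).
$$
By \eqref{E4},
$$
\delta^{2p}\Phi=\delta^pQ(y)\,(a_2^p+xa_3^p)+(\gamma a_2-ha_3)^pP(x).
$$
Where $a_3=0$, the derivative of this expression with respect to $y$ is $\delta^{2p}a_2^p\neq0$. It remains to consider the chart $(a_2:a_3)=(-z:1)$. There $P(x)=t^p+\gamma^pu$, and so
$$
\delta^{2p}\Phi=\delta^pQ(y)\,u-t^p(t^p+\gamma^pu)=u\eta-t^{2p}.
$$
This is the required equation for $U$.

Use $u,y,z$ as coordinates on $\bA^3_S$. Since $h$ is additive,
\begin{equation}\label{tR}
t=\gamma z+h(z^p)+h(u)=R(z)+h(u).
\end{equation}
As $u$ divides $h(u)$, we can write $t^{2p}=R(z)^{2p}+ue$ with $e\in\sO(S)[u,z]$. Put $v=\eta-e$. The equation of $U$ becomes $uv=R(z)^{2p}$. Since $\partial v/\partial y=\delta^{2p}$ is a unit, the map $(u,v,z):\bA^3_S\to\bA^3_S$ is \'etale. This gives \eqref{etale}.

Finally, $U\to S$ is smooth outside $u=v=R(z)=0$, and this set has finite fibres over $S$. In particular the Cartier divisor $\Xb$ contains no fibre of $Z\to\PP^1$, so it is flat over $\PP^1$.
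\end{proof}

\begin{cor}\label{normal}
The scheme $\Xb$ is a normal projective variety. For each $b\in\PP^1$ the fibre $\Xb_b$ is a normal unirational surface, and $\Xb_b\to Y_b\simeq\PP^2$ is surjective and generically finite.
\end{cor}

\begin{proof}
By \ref{local}, both $\Xb$ and $\Xb_b$ are hypersurfaces in smooth varieties and are regular in codimension one. So they are normal. On each fibre of $Z\to Y$, the section $\Phi$ is the $p$-th power of a linear form, possibly zero. Hence each fibre of $\Xb\to Y$ is, as a set, a point or a line. It follows that $\Xb$ and $\Xb_b$ are connected, hence integral, and that $\Xb_b\to\PP^2$ is surjective and generically injective. Its function field extension is then purely inseparable, so $\Xb_b$ is unirational.
\end{proof}

\begin{prop}\label{canonical}
We have $K_{\Xb/\PP^1}\sim(p-2)\xi+(2p-2)L+H$.
\end{prop}

\begin{proof}
Consider the projection $(a_0,a_1):\sS\to\sO_Y\oplus\sO_Y(-H)$. It is an isomorphism where $g\neq0$. Where $\Delta\neq0$, it is given in the coordinates $a_2,a_3$ by
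$$
\Delta^2a_0=(g\Delta+h\Gamma)a_2-h^2a_3,\qquad
\Delta^2a_1=\Gamma^2a_2+(g\Delta-h\Gamma)a_3,
$$
so its determinant is $g^2/\Delta^2$. The locus $g=\Delta=0$ has codimension two in $Y$. Therefore the divisor of the determinant is $2\dv(g)$, and $\det\sS^\vee\sim2pL+H$. Thus $K_{Z/Y}\sim-2\xi+2pL+H$. By \eqref{KY} and adjunction,
$$
K_{\Xb/\PP^1}\sim(-3L+pH)+(-2\xi+2pL+H)+(p\xi+L-pH),
$$
which is the stated class.
\end{proof}

It remains to apply Lemma~\ref{simres} globally. To obtain a projective variety, we realize the ideals of the lemma as ideals of Weil divisors on $\Xb$.

\begin{prop}\label{resolution}
There is a projective birational morphism $\pi:X\to\Xb$ such that $X$ is smooth over $\PP^1$ and $\omega_{X/\PP^1}\simeq\pi^*\omega_{\Xb/\PP^1}$. It is an isomorphism over the locus where $\Xb\to\PP^1$ is smooth.
\end{prop}

\begin{proof}
The fibres of $\Xb\to Y$ are points or lines, and $\Xb$ is integral of dimension three. So over the general point of a prime divisor of $Y$ the fibre is a single point, and exactly one prime divisor of $\Xb$ dominates it. For $\rho\in V$ and $\sigma\in V'$, let $D_\rho$ and $D'_\sigma$ be the prime divisors of $\Xb$ that dominate $\{x=\rho^pw\}$ and $\{y=\sigma^pw\}$. Put $D=\sum D_\rho$ and $D'=\sum D'_\sigma$.

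Let $N=2p^3$. Let $\rho_1,\dots,\rho_N$ be the sequence obtained by listing the elements of $V$ and repeating the list $2p$ times. Define $\sigma_1,\dots,\sigma_N$ in the same way from $V'$. For $0\le n\le N$ put
$$
\Sigma_n=D_{\rho_1}+\dots+D_{\rho_n},\qquad
\Sigma'_n=D'_{\sigma_1}+\dots+D'_{\sigma_n}.
$$
Note that $\Sigma_{jp^2}=jD$ for $0\le j\le2p$. Let $\pi:X\to\Xb$ be the blow-up of the product of all the ideals $\sO_{\Xb}(-\Sigma_n)$ and $\sO_{\Xb}(-\Sigma'_n)$. This definition respects the symmetry. Where $\Xb$ is smooth over $\PP^1$, these ideals are invertible and $\pi$ is an isomorphism. So it is enough to study $\pi$ over an open set $U$ as in \ref{local}.

We claim that on $U$
$$
D_\rho=\{u=0,\ z=\rho\},\qquad D'_\sigma=\{t=0,\ y=\sigma^p\}.
$$
Indeed, both subschemes lie in $U$, by \eqref{tR} for the first and because $Q(\sigma^p)=0$ for the second. The first is isomorphic to $\bA^1_S$. The second is integral because $t=\gamma z+h(x)$ is linear in $z$ and monic in $x$, with $\gamma\ne0$. They dominate the required divisors of $Y$, which proves the claim.

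Put $\ell_i=z-\rho_i$, so that $\ell_1\cdots\ell_N=R(z)^{2p}$. The subscheme of $U$ defined by $(u,\ell_1\cdots\ell_n)$ is the hypersurface $\ell_1\cdots\ell_n=0$ in the plane $\{u=0\}\simeq\bA^2_S$. It has no embedded components, and its cycle is $\Sigma_n$. Therefore
\begin{equation}\label{ideals}
\sO_U(-\Sigma_n)=(u,\ell_1\cdots\ell_n).
\end{equation}
For $n=N$ this says that $\dv(u)=2pD$ on $U$.

Next we show that the ideals $\sO_U(-\Sigma'_n)$ contribute nothing further to the blow-up. The subscheme $\{t=0\}$ of $U$ is cut out by $uQ(y)$ in the integral hypersurface $\{t=0\}$ of $\bA^3_S$. On this hypersurface the cycle of $u$ is $D$, by \eqref{tR}, and the cycle of $Q(y)$ is $D'$. Hence $\dv(t)=D+D'$ on $U$, and
$$
jD'=(2p-j)D+\dv(t^j/u)\qquad\text{for }0\le j\le2p .
$$
Since $\delta$ is a unit on $S$, the roots of $Q$ are distinct at every point of $S$. So the divisors $D'_\sigma$ are pairwise disjoint on $U$. Near any given point of $U$ we therefore have $\Sigma'_n=jD'$ for some $0\le j\le2p$, and then
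$$
\sO(-\Sigma'_n)\simeq\sO\big(-\Sigma_{(2p-j)p^2}\big).
$$
Two isomorphic ideals differ by a rational function, so one becomes invertible on a birational model exactly when the other does.

It follows that over $U$ the morphism $\pi$ is the blow-up of the product of the ideals \eqref{ideals}. This is the pull-back of the morphism of Lemma~\ref{simres} by the \'etale map \eqref{etale}. Hence $X$ is smooth over $\PP^1$, and the identification of $\pi^*\omega_{\Xb/\PP^1}$ with $\omega_{X/\PP^1}$ over the smooth locus extends to an isomorphism on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seed}]
Let $X$ be as in \ref{resolution}. Since $\Xb$ is normal, $\pi$ has connected fibres. So each $X_b$ is a smooth connected surface, birational to $\Xb_b$. It is unirational by \ref{normal}. By \ref{canonical},
$$
K_{X/\PP^1}-H\sim(p-2)\xi+(2p-2)L .
$$
Both $\xi$ and $L$ are globally generated. The class $L$ is big on $X$ and on every $X_b$, because the maps $X\to Y$ and $X_b\to Y_b$ are surjective and generically finite. As $p-2\ge0$ and $2p-2>0$, this proves (2). It also shows that $\omega_{X_b}$ is globally generated and big for all $b$, which proves (1).
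\end{proof}

\section{Families over an arbitrary base}

\begin{thm}\label{anybase}
Let $B$ be a smooth projective variety of dimension $m\geq1$. There is a smooth projective family $X\to B$ such that
\begin{enumerate}
\item $\omega_X$ is globally generated and big, and so is the canonical bundle of every fibre;
\item $\omega_{X_C/C}$ is big for every non-constant morphism $C\to B$ from a smooth projective curve.
\end{enumerate}
The family has maximal variation. Its fibres are unirational surfaces if $m=1$, and have dimension $3m+3$ otherwise.
\end{thm}

We first explain why (2) implies maximal variation. Then we treat curves, and use the result for one elliptic curve to reach all other bases.

\begin{lem}\label{variation}
Let $X\to C$ be a smooth projective family over a smooth projective curve. If $\omega_{X/C}$ is big, then $X$ is not birational over $C$ to a product.
\end{lem}

\begin{proof}
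Suppose that $X$ is birational over $C$ to $G\times C$. Then $G$ is birational to a general fibre, so we may assume that $G$ is smooth and projective. Pluricanonical forms on smooth projective varieties are birational invariants, and this remains true after twisting by a line bundle from $C$. Hence
$$
h^0(X,\omega_{X/C}^j)=h^0(G\times C,\omega_{G\times C/C}^j)=h^0(G,\omega_G^j)=O(j^{\dim X-1}),
$$
and $\omega_{X/C}$ is not big.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{anybase}]
Write $X_0\to\PP^1$ for the family of Theorem~\ref{seed}, and put $A=K_{X_0/\PP^1}-H$.

\case{Case I: $B$ is a curve}
Choose a finite morphism $\phi:B\to\PP^1$ such that $K_B+\phi^*H$ is globally generated. Any $\phi$ of degree at least two will do. Let $X=X_0\times_{\PP^1}B$. It is smooth over $B$ and finite over $X_0$, and
$$
K_X\sim A+(K_B+\phi^*H).
$$
Since $A$ is globally generated and big, (1) follows. For (2), note that $X_C$ is finite over $X_0$ and that $K_{X_C/C}$ is the pull-back of $A+H$.

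\case{Case II: $m\geq2$}
We apply Moret-Bailly's construction \cite{MB81}, cf.\ \cite{RS22}, with a variety of general type in place of the superspecial abelian variety.

Let $E$ be a supersingular elliptic curve. A non-zero invariant one-form on $E$ is killed by the Cartier operator, so it is locally exact. Let $X_E\to E$ be a family given by Case~I, and put $W=(X_E)^{m+1}$. Then $\omega_W$ is globally generated and big, and $W\to E^{m+1}$ is smooth. Pulling back from the factors, we obtain locally exact one-forms $\theta_0,\dots,\theta_m$ on $W$ that are linearly independent at every point.

Choose an open cover $\{W_j\}$ of $W$ and functions $\phi_{ij}$ on $W_j$ with $\theta_i=d\phi_{ij}$. On $W_j\cap W_l$ we have
$$
\phi_{ij}-\phi_{il}=\psi_{ijl}^p
$$
for a unique regular function $\psi_{ijl}$. By uniqueness, these functions form a cocycle for each $i$.

Choose a very ample line bundle $\sM$ on $B$ such that $\omega_B\otimes\sM^{p-1}$ is very ample. Choose sections $s_0,\dots,s_m$ of $\sM$ without common zeros. The cocycle $\sum_is_i\psi_{ijl}$ defines an affine line bundle $T\to W\times B$. It has $\sM$-valued fibre coordinates $\zeta_j$ over $W_j\times B$, related by $\zeta_j-\zeta_l=\sum_is_i\psi_{ijl}$. The expressions
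$$
\zeta_j^p-\sum_{i=0}^ms_i^p\,\phi_{ij}
$$
agree on overlaps and define a section of $\sM^p$ on $T$. Let $X\subset T$ be its zero scheme.

The morphism $\mu:X\to W\times B$ is finite, flat and bijective. So $X$ is projective and has connected fibres over $B$. The differential of the defining equation relative to $B$ is $-\sum s_i^p\theta_i$, which vanishes nowhere. Hence $X$ is smooth over $B$. Since $\omega_{T/W\times B}$ is the pull-back of $\sM^{-1}$, adjunction gives
$$
\omega_{X/B}\simeq\mu^*\big(\omega_W\boxtimes\sM^{p-1}\big),\qquad
\omega_X\simeq\mu^*\big(\omega_W\boxtimes(\omega_B\otimes\sM^{p-1})\big).
$$
Now (1) and (2) follow because $\mu$ and its base changes are finite and surjective. In both cases the family has maximal variation by Lemma~\ref{variation}.
\end{proof}

\begin{cor}\label{forms}
For every $n\geq3$ there is a smooth projective $n$-fold with globally generated and big canonical bundle that carries a one-form without zeros. For $n=3$, its Albanese variety may be any prescribed elliptic curve.
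\end{cor}

\begin{proof}
Let $E$ be an elliptic curve and let $X\to E$ be as in Theorem~\ref{anybase}. A non-zero invariant form on $E$ pulls back to a form without zeros. The fibres are unirational, so every morphism from $X$ to an abelian variety contracts them and factors through $E$. Thus $E$ is the Albanese variety of $X$. For $n>3$, take the product of $X$ with $n-3$ curves of genus two.
\end{proof}

In characteristic zero, smooth families of minimal surfaces of general type with fixed invariants over a fixed curve $C$ have bounded height $K_{X/C}^3$ \cite{BV00}. In characteristic $p$, Frobenius base change multiplies the height by $p$, so one can only hope for a bound up to powers of $p$. This also fails.

\begin{cor}
Let $C$ be a smooth projective curve. There are smooth families $X\to C$ of minimal surfaces of general type, all with the same $K^2$ and $\chi(\sO)$ on the fibres, for which the prime-to-$p$ part of $K_{X/C}^3$ is arbitrarily large.
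\end{cor}

\begin{proof}
The pull-back of $X_0$ by a map $C\to\PP^1$ of degree $d$ has height $d\,K_{X_0/\PP^1}^3>0$. There are such maps for all large $d$.
\end{proof}

\section{Surfaces, and varieties with many one-forms}

The positive part of Theorem~\ref{M3} is clear for curves. For surfaces it is the case $n=2$ of the next result.

\begin{thm}\label{positive}
Let $X$ be a smooth projective variety of general type of dimension $n\geq2$. Then any $n-1$ one-forms on $X$ are linearly dependent at some point.
\end{thm}

The proof is by descent along inseparable quotients, using methods of Szpiro \cite{Szp79} and Ekedahl \cite{Eke87}, \cite{Eke88}. To make the descent possible we weaken the hypothesis. Call a vector bundle $\sN$ \emph{$F$-trivial} if $F^{e*}\sN$ is trivial for some $e\geq0$. This property is preserved by duals, tensor products, exterior powers and pull-backs.

\begin{notation}\label{setup}
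Let $X$ be a smooth projective variety of dimension $n\geq2$ with an exact sequence
\begin{equation}\label{ext}
0\longrightarrow\sN\longrightarrow\Omega_X\longrightarrow\sK\longrightarrow0,
\end{equation}
where $\sN$ is an $F$-trivial bundle of rank $n-1$ and $\sK$ is a big line bundle.
\end{notation}

In this situation $\det\sN$ is torsion, so $\sK$ is numerically equivalent to $\omega_X$ and $X$ is of general type. Moreover,
\begin{equation}\label{vanish}
H^0(X,\sN'\otimes\sK^{-j})=0\quad\text{for all $F$-trivial $\sN'$ and all $j\geq1$.}
\end{equation}
Indeed, a Frobenius pull-back of a non-zero section would give a non-zero section of a negative power of $\sK$.

\begin{prop}\label{split}
In the situation of \ref{setup}, the line bundle $\sK$ is nef and the sequence \eqref{ext} splits.
\end{prop}

\begin{proof}
Suppose that $\sK$ is not nef. By Mori's theorem \cite[Theorem~1.13]{KM98} there is a morphism $\nu:\PP^1\to X$ with $\deg\nu^*\sK<0$. An $F$-trivial bundle on $\PP^1$ is trivial. So $\nu^*T_X$ is an extension of a trivial bundle by a line bundle of positive degree, and it is globally generated. Thus $\nu$ is a free rational curve. A smooth projective variety with a free rational curve has no non-zero pluricanonical forms \cite[IV.1.9, IV.1.11]{Kol96}. This is a contradiction, so $\sK$ is nef.

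The class of \eqref{ext} lies in $H^1(X,\sN\otimes\sK^{-1})$. For $e\geq0$ put $\sE_e=F^{e*}(\sN\otimes\sK^{-1})$. Fujita proved that a nef and big line bundle $\sK$ on a normal projective variety of dimension at least two satisfies $H^1(X,\sK^{-j})=0$ for $j\gg0$ \cite[Theorem~10]{Fuj83}. Hence $H^1(X,\sE_e)=0$ for $e\gg0$.

Tensor the exact sequence $0\to\sO_X\to F_*\sO_X\xrightarrow{d}F_*\Omega_X$ with $\sE_e$. We see that
$$
F^*:H^1(X,\sE_e)\to H^1(X,\sE_{e+1})
$$
is injective if $H^0(X,\sE_{e+1}\otimes\Omega_X)=0$. By \eqref{ext}, the bundle $\sE_{e+1}\otimes\Omega_X$ is an extension of two bundles of the form $\sN'\otimes\sK^{-j}$, with $\sN'$ $F$-trivial and $j\in\{p^{e+1},p^{e+1}-1\}$. Since $j\geq1$, they have no sections by \eqref{vanish}. Therefore $H^1(X,\sE_0)=0$.
\end{proof}

\begin{prop}\label{descent}
In the situation of \ref{setup}, there is another triple $(X_1,\sN_1,\sK_1)$ as in \ref{setup}, of the same dimension, with $c_1(\sK)^n=p^{n-1}c_1(\sK_1)^n$.
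\end{prop}

\begin{proof}
By \ref{split} we can write $T_X=\sG\oplus\sK^{-1}$ with $\sG\simeq\sN^\vee$. The Lie bracket and the $p$-th power of vector fields induce $\sO_X$-linear maps
$$
\textstyle\bigwedge^2\sG\to\sK^{-1}\qquad\text{and}\qquad F^*\sG\to\sK^{-1},
$$
the second being defined once the first vanishes. Both vanish by \eqref{vanish}. So $\sG$ is a subbundle of $T_X$ that is closed under brackets and $p$-th powers.

By \cite{Eke87}, the functions killed by such a subbundle form the structure sheaf of a smooth projective variety $X_1$, and the quotient map $\pi:X\to X_1$ is finite and flat of degree $p^{n-1}$. At each closed point there are formal coordinates $x_1,\dots,x_n$ on $X$ such that $\sG$ is spanned by $\partial/\partial x_1,\dots,\partial/\partial x_{n-1}$, and $x_1^p,\dots,x_{n-1}^p,x_n$ are formal coordinates on $X_1$.

Let $\sN_1\subset\Omega_{X_1}$ be the subsheaf generated by the forms $d(\phi^p)$ with $\phi\in\sO_X$. In the above coordinates
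$$
d(\phi^p)=\sum_{i<n}(\partial\phi/\partial x_i)^p\,d(x_i^p).
$$
So $\sN_1$ is a subbundle of rank $n-1$, and $d(\phi^p)\mapsto F^*(d\phi|_{\sG})$ defines an isomorphism $\pi^*\sN_1\simeq F^*\sG^\vee\simeq F^*\sN$. The absolute Frobenius of $X_1$ factors as $X_1\to X\xrightarrow{\pi}X_1$, so $\sN_1$ is $F$-trivial.

The quotient $\sK_1=\Omega_{X_1}/\sN_1$ is spanned by $dx_n$. Pull-back of forms therefore identifies $\pi^*\sK_1$ with the annihilator of $\sG$ in $\Omega_X$, which is $\sK$. Hence $\sK_1$ is big and $c_1(\sK)^n=(\deg\pi)\,c_1(\sK_1)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Suppose that $n-1$ one-forms on $X$ are linearly independent at every point. They span a trivial subbundle of $\Omega_X$ with quotient $\omega_X$, so we are in the situation of \ref{setup}. For every triple as in \ref{setup}, the line bundle $\sK$ is nef and big by \ref{split}, so $c_1(\sK)^n$ is a positive integer. By \ref{descent} there is always another triple for which this integer is smaller. This is impossible.
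\end{proof}

\end{document}
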